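\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Linear Probing with $k$-wise Independence:\\ Tight Convergence to Knuth's Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Knuth computed the expected cost of linear probing with a fully random hash function. With a 5-wise independent function the cost is known to be at most a constant factor larger. We determine how fast this factor tends to~1 as the independence $k$ grows. In the worst case over all load factors and all $k$-wise independent families, the relative error of Knuth's formula is $\Theta(1/k)$ for building the table, and $\Theta(1/\sqrt k)$ for a single insertion or unsuccessful search. At a given load factor $\alpha$, both errors are multiplied by $e^{-\Theta(k(\alpha-1-\ln\alpha))}$. Thus constant independence gives Knuth's values to any fixed precision, however full the table is, but no constant independence guarantees his exact leading constants.
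\end{abstract}

\section{Introduction}

Linear probing stores $n$ keys in a cyclic array of $r>n$ slots. A key $x$ goes to the first free slot at or after $h(x)$, where $h$ is a hash function. Let $\alpha=n/r$. Knuth~\cite{Knuth} showed that if $h$ is fully random, the expected number of probes is about
\[
\frac12\Big(1+\frac1{1-\alpha}\Big)\qquad\text{and}\qquad\frac12\Big(1+\frac1{(1-\alpha)^2}\Big)
\]
for a successful and an unsuccessful search, respectively. The first number is also the average cost of the $n$ insertions, and the second is the cost of the next insertion. We ask how accurate these predictions are when $h$ is only $k$-wise independent.

\subsection{Previous results using limited randomness}

Schmidt and Siegel~\cite{SS90,SS95} obtained essentially the fully random performance from $O(\log n)$-wise independence. Pagh, Pagh and Ru\v zi\'c~\cite{PPR} were the first to succeed with constant independence. Their main theorem bounds the expected cost of $n$ insertions by $n(1+O(\alpha/(1-\alpha)^2))$ for 5-wise independent functions. The journal version bounds the cost of a single operation by $O((1-\alpha)^{-13/6})$.

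P\u atra\c scu and Thorup~\cite{PT12} improved the latter bound to $O((1-\alpha)^{-2})$, which is Knuth's value up to a constant factor. They also showed~\cite{PT16} that 4-wise independence does not ensure constant expected time for a single search, and that 3-wise independence does not ensure linear construction time.

Bercea et al.~\cite{BBKHT} point out that the constant factor lost in these analyses is large. They reach $1+o(1)$ times Knuth's value with tornado tabulation, a specific family built from tables of random words. We know of no earlier result that gives a factor close to~1 from a degree of independence that depends on neither $n$ nor $\alpha$.

\subsection{Our results}

Let $\gamma=\alpha-1-\ln\alpha$. This is $\Theta((1-\alpha)^2)$ when $\alpha$ is bounded away from~0. We show that for all $n<r$ and every $k$-wise independent function, the relative error of Knuth's exact formulas is
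\begin{align*}
&O\big(k^{-1}e^{-\Omega(\gamma k)}\big)&&\text{for the total cost of $n$ insertions, if $k\ge4$,}\\
&O\big(k^{-1/2}e^{-\Omega(\gamma k)}\big)&&\text{for one insertion or unsuccessful search, if $k\ge5$}
\end{align*}
(Theorem~\ref{thm:upper}). The hidden constants are absolute, and the table may have a single free slot. By~\cite{PT16}, the ranges of $k$ cannot be extended.

We also show that both bounds are tight for every $k$ and every $\alpha$, up to the hidden constants in front and in the exponent, once the table is large enough (Theorem~\ref{thm:lower}). Consequently, the independence that is necessary and sufficient for a factor $1\pm\eta$ at all loads is $\Theta(1/\eta)$ for construction and $\Theta(1/\eta^2)$ for a single operation.

The costs are determined by minima of a random walk. For the upper bound we imagine an observer who may ask for noisy counts of the keys in intervals. With a budget of order $\sqrt k$, the observer cannot tell $k$-wise independence from full independence. This budget suffices to narrow the minimum down to $O(1)$ candidates and to compare them with relative precision $O(1/\sqrt k)$. A comparison then fails with probability $O(1/\sqrt k)$, and a failure changes the value of the minimum by a relative amount $O(1/\sqrt k)$. This explains the two rates.

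Several ingredients have precedents. The rate $1/\sqrt k$ is that of the majority function~\cite{BGP}; see~\cite{DGJSV} for general halfspaces. Smoothing with a kernel whose Fourier transform has compact support is the FT-mollification of~\cite{KNW,DKN}. Lemma~\ref{lem:fourier} is a variant of a lemma of Gopalan, Kane and Meka~\cite{GKM}. The lower bound uses the fact that $k$-wise independence does not control a sum of $L$ bits modulo a number of order $\sqrt{L/k}$, which was studied by Boppana et al.~\cite{BHLV}.

\subsection{Significance}

A random polynomial of fixed degree, stored in $O(1)$ words, has expected costs within one percent of Knuth's values for every key set and every load. The degree need not grow as the table fills up, although a search then inspects many more than $k$ keys. We have not optimized the constants, and we claim no numerical improvement for a particular small value such as $k=5$.

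\section{Preliminaries}

\subsection{Notation and definitions}

Let $S$ be a set of $n$ keys, $1\le n<r$. Throughout,
\[
\alpha=n/r,\qquad\eps=1-\alpha,\qquad\delta=\max\{\eps,r^{-1/2}\},\qquad\gamma=\alpha-1-\ln\alpha .
\]
The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. We write $z^+=\max\{z,0\}$. The symbols $\Pr_0$ and $\E_0$ refer to a fully random function.

Let $C^S$ be the total number of probes for inserting $S$, divided by $n$. Let $C^U$ be the number of probes in a search for a fixed key outside $S$. Knuth's exact formulas~\cite[Section 6.4]{Knuth} are
\[
\mu^S:=\E_0C^S=\frac12\Big(1+\sum_{i\ge0}\frac{(n-1)_i}{r^i}\Big),\qquad
\mu^U:=\E_0C^U=\frac12\Big(1+\sum_{i\ge0}(i+1)\frac{(n)_i}{r^i}\Big),
\]
where $(n)_i$ is the falling factorial. They give $\mu^S=\Theta(1/\delta)$ and $\mu^U=\Theta(1/\delta^2)$.

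Slots are integers modulo $r$, and $(s,t]$ denotes the slots $s+1,\dots,t$. Let $N(J)$ be the number of keys hashing to an interval $J$. The \emph{discrepancy} $\Delta(J)$ is the maximum of $|N(J')-\alpha|J'||$ over subintervals $J'$ of $J$. Define a walk on the integers by
\[
X_0=0,\qquad X_t-X_{t-1}=N(\{t\})-1 .
\]
We call the arguments of $X$ \emph{points}. The interval of points $[s,t]$ has length $t-s$ and corresponds to the slots $(s,t]$.

We use the standard description of the table by this walk. Slot $t$ is empty exactly when $X_t<X_s$ for all $s<t$. The number of keys that pass from slot $t$ to slot $t+1$ is the \emph{overflow} $Q_t=X_t-\min_{s\le t}X_s$. Since $X_{s-r}>X_s$, this minimum is attained only in $[t-r+1,t]$. We have
\begin{equation}\label{eq:total}
nC^S=n+\sum_{t=1}^rQ_t .
\end{equation}
Let $Q=Q_0$, and let $V$ be the number of probes in an unsuccessful search from slot~1. Let $s_0\le0$ be the last empty slot before slot~1, and put $R=V-1-s_0$. Exactly $R$ keys hash to the $R$ slots $(s_0,V-1]$, and $Q\le V-1\le R<r$.

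For $1\le\ell\le W<r$, let $E_\ell$ be the event that the leftmost minimum of $X$ on $[\ell-W,\ell]$ is at a point $\le0$. Define the truncated costs
\[
Q^W=-\min_{[-W,0]}X,\qquad V^W=1+\sum_{\ell=1}^W\one[E_\ell].
\]
Then $Q^W\le Q$ and $V^W\le V$, with equality in both when $R\le W$.

\subsection{Hash function families}

A random function is \emph{$k$-wise independent} if the values of any $k$ distinct keys are independent and uniform on the slots. When $r$ is a power of two, polynomials of degree less than $k$ over a field of characteristic~2 give such a function.

Polynomials modulo a prime $p$, reduced modulo $r$, are only nearly uniform. They become exactly uniform if each value is independently altered in a suitable way, with probability at most $r/p$. Hence our upper bounds apply to them with an extra additive error of at most $r^3/p$.

\subsection{Probability bounds for intervals}

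We need four lemmas. The first is a routine maximal inequality; compare~\cite{PT12,Nar}.

\begin{lemma}\label{lem:disc}
Let $h$ be $k$-wise independent, let $4\le p\le k$ be even, and let $J$ have at most $\min\{g,r\}$ slots. Then $\|\Delta(J)\|_p\lesssim\sqrt{p(g+p)}$. Moreover, $\Pr_0\{\Delta(J)\ge y\}\lesssim e^{-cy^2/g}$ for $0\le y\le g$.
\end{lemma}
\begin{proof}
For a fixed interval $J'$, the $p$th moment of $N(J')-\alpha|J'|$ is the same as under full independence. By Bernstein's inequality its $p$-norm is $O(\sqrt{p|J'|}+p)$.

For each $i\ge0$ with $2^ip\le g+p$, cut $J$ into blocks of $2^ip$ slots, the last possibly shorter. The largest deviation of a block at level $i$ has $p$-norm $\lesssim((g+p)/(2^ip))^{1/4}\,2^{i/2}p$. A prefix of $J$ consists of at most one block per level and part of a block at level~0. That part deviates by at most $p$ more than its block does. Summing over $i$ gives the first claim. The second follows from Markov's inequality with $p$ close to $cy^2/g$. \qed
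\end{proof}

\begin{lemma}\label{lem:runs}
There is a constant $C_0\ge1$ with the following property. Let $h$ be $k$-wise independent, let $4\le p\le\min\{k,W\}$ be even, and put $\zeta=(C_0p/(\eps^2W))^{p/2}$. Then
\[
\Pr\{R>W\}\le\zeta,\qquad\E[R;R>W]\le W\zeta,\qquad\E[Q;R>W]\le\eps W\zeta .
\]
In particular, $\E Q\lesssim1/\delta$ and $\E V\lesssim1/\delta^2$ whenever $k\ge4$.
\end{lemma}
\begin{proof}
Let $\Delta_L$ be the sum of the discrepancies of the $\min\{2L,r\}$ slots on either side of the point~0. If $L<R\le2L$, then $\Delta_L\ge\eps L$ and $Q\le\Delta_L$. For $L\ge p$, Lemma~\ref{lem:disc} bounds both $\Pr\{\Delta_L\ge\eps L\}$ and $\E[\Delta_L;\Delta_L\ge\eps L]/(\eps L)$ by $(Cp/(\eps^2L))^{p/2}$. Now sum over $L=2^iW$.

For the last claim take $p=4$ and $W=\min\{r-1,\lceil4/\delta^2\rceil\}$, and use $Q^W\le\Delta((-W,0])$. Either $W=r-1$ and there is no truncation, or $\delta=\eps$. \qed
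\end{proof}

The other two lemmas are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:fourier}
There is a constant $c_1>0$ such that if $h$ is $k$-wise independent, $k\ge4$, and $\xi$ is a real function on the slots with $\|\xi\|_2^2=\sum_t\xi(t)^2\le c_1k$, then
\[
\Big|\E\prod_{x\in S}e^{i\xi(h(x))}-\E_0\prod_{x\in S}e^{i\xi(h(x))}\Big|\lesssim4^{-k}.
\]
\end{lemma}

\begin{lemma}[Near ties]\label{lem:ties}
Let $\alpha\ge1/2$ and $1\le x\le f/12$, and let $J$ be an interval of points of length less than $r$. Call points $s<t$ of $J$ an \emph{$x$-tie} if
\[
t-s>f^2\qquad\text{and}\qquad X_s,X_t\le\min_JX+x\sqrt{t-s}/f .
\]
Let $Y_x$ be the largest value of $t-s$ over all $x$-ties, or $0$ if there is none. Then
\[
\E_0\sqrt{Y_x}\lesssim\frac{x}{f\delta}\,e^{-c\eps^2f^2},\qquad
\E_0Y_x\lesssim\frac{x}{f\delta^2}\,e^{-c\eps^2f^2}.
\]
\end{lemma}

\section{Lower bound for $k$-wise independence}

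\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $k\ge4$ and $0<\alpha<1$, let $r$ be sufficiently large in terms of $k$ and $\alpha$, and let $|S|=\lfloor\alpha r\rfloor$. Then there are $k$-wise independent functions for which, respectively,
\[
\E C^S\ge\big(1+ck^{-1}e^{-C\gamma k}\big)\mu^S\qquad\text{and}\qquad
\E C^U\ge\big(1+ck^{-1/2}e^{-C\gamma k}\big)\mu^U .
\]
\end{theorem}

The idea is to find more than $k$ fair bits in a part of the table, each of which moves the same net number of keys. We may then choose their parity to suit us.

\begin{proof}
By adjusting the constants we may assume that $k$ exceeds a large constant. The notation $o(\cdot)$ refers to $r\to\infty$. Choose a perfect square $\kappa\in(k,4k]$, and put
\[
w=\lceil1/(\eps\sqrt\kappa)\rceil,\qquad\sigma=w\sqrt\kappa,\qquad L=\sigma^2 .
\]
Then $\sigma\ge1/\eps$. Also $\gamma L\lesssim1+\gamma k$, because $w\ge2$ implies $L\le4/\eps^2$ and $\gamma\lesssim\eps^2$.

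Place $\Omega(r/L)$ disjoint \emph{blocks} in $(r/4,r/2]$. A block consists of four consecutive zones $P,A,M,B$ of $L$ slots each. Its \emph{contents} are the keys hashing to it, together with their hash values. We define two operations on the contents.

\paragraph{Flipping pieces.}
Pair the $i$th slot of $A$ with the $i$th slot of $B$. List the keys hashing to $A\cup B$ in a fixed order of $S$, and write $+1$ for a key in $A$ and $-1$ for a key in $B$. If possible, cut $\kappa$ successive \emph{pieces} from this list, each ending as soon as its sum is $\pm w$. To flip a piece, move each of its keys to the paired slot. This changes the sign of the piece and preserves all cuts. Let $H$ be the number of positive pieces, and let $\chi=(-1)^H$. Flips do not change $N(A)-wH$.

\paragraph{Permuting segments.}
Insert only the keys hashing to $M$, and suppose that $m$ slots of $M$ stay empty. Cutting after each of them gives \emph{segments} of lengths $\ell_0,\dots,\ell_{m-1}$ and a remainder. We may permute the segments together with their keys. This changes neither the walk outside $M$ nor its minimum on $M$. So it changes no overflow outside $M$ in the table of all keys.

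Let $q$ be the overflow entering $M$. Let $F$ be either $\sum_tQ_t$ or the cost of an unsuccessful search from the first slot of $M$. The $q$ entering keys fill the empty slots in order, so
\begin{equation}\label{eq:segments}
F=\sum_{i<m}\ell_i\,\psi(q-i)+(\text{a term that does not depend on the order of the segments}).
\end{equation}
Here $\psi(z)=z^+$ in the first case and $\psi(z)=\one[z\ge0]$ in the second. Put $\omega=w^2$ in the first case and $\omega=w$ in the second.

\paragraph{Good blocks.}
Let $\Delta_1$ be the discrepancy with $\alpha$ replaced by~1, and let $K$ be a large constant. A block is \emph{good} if the following hold.
\begin{itemize}
\item[(i)] The $\kappa$ pieces exist, $N(A)+N(B)\le2L+K\sigma$, and $\Delta_1(A)\le K\sigma$ for at least $11/12$ of the choices of signs.
\item[(ii)] $N(P)\ge L+3K\sigma$ and $\Delta_1(P)\le4K\sigma$.
\item[(iii)] $N(M)\le L$, $7K\sigma\le m\le8K\sigma$, and some segment has length at least $L/4$.
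\end{itemize}
Both operations preserve goodness.

Suppose first that the slot counts are independent Poisson variables of mean~1, with the keys in random order. The three conditions are then independent. The pieces need $\kappa w^2=L$ keys in expectation, about $2L$ keys are available, and $\E\Delta_1(A)\lesssim\sigma$. So (i) has probability at least $1/4$, by the inequalities of Markov and Chebyshev.

Scale time by $L$ and space by $\sigma$. Condition (ii) holds if the walk on $P$ stays within $1/4$ of the line from $(0,0)$ to $(1,3.5K)$. Condition (iii) holds if the walk on $M$ stays within $1/4$ of the polygonal path through $(0,0)$, $(1/2,K)$, $(1,-7.5K)$. Both events have probability $\Omega(1)$ by Donsker's theorem, since $L>k$ is large.

A good block has at most $4L+5K\sigma$ keys. Changing the Poisson mean to $\alpha$ therefore multiplies the probability of each good outcome by at least
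\[
\alpha^{4L+5K\sigma}e^{4\eps L}=e^{-4\gamma L-5K\sigma\ln(1/\alpha)}\ge e^{-C\gamma L}.
\]
We used $\sigma\le\eps L$ and $\eps\ln(1/\alpha)\le2\gamma$. So with mean $\alpha$ a block is good with probability $p_0\ge ce^{-C\gamma k}$.

\paragraph{The construction.}
Start with a fully random function and treat the blocks from left to right. In the second case, treat only the first block. The \emph{past} is the contents of the slots from 1 up to the start of the current block. Given the past, the other keys are independent and uniform on the remaining slots.

If the current block is good, let $\beta$ be the expectation of $\chi F$ given the past and the contents of the block up to flips. If $\chi\beta<0$, flip the first piece. This step increases $\E F$ by $\E[|\beta|;\text{good}]$.

The step also preserves $k$-wise independence. Condition on everything except the $\kappa$ signs. Before the step the signs are uniform, and afterwards they are uniform subject to at most one constraint on their product. The hash values of $k$ given keys depend on at most $k<\kappa$ signs, so their joint distribution is unchanged.

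\paragraph{The gain from one block.}
Condition on the past and on the contents of the block up to both operations. Let $y$ be the overflow into the block caused by the keys of the past alone. Lemma~\ref{lem:runs}, applied to the current function, gives $\Pr\{y\le K\sigma\}\ge1/2$. The true overflow differs from $y$ only if a run of length at least $r/4$ reaches the block. This has probability $o(1)$ by the same lemma. With probability $1-o(1)$ the past has load $\alpha+o(1)$, and given such a past the counts in the block are Poisson up to $o(1)$ in total variation.

Thus, with probability at least $p_0/2-o(1)$, the block is good, $y\le K\sigma$, and the true overflow equals $y$ with conditional probability at least $11/12$. Fix such a conditioning.

Call an outcome \emph{regular} if the true overflow is $y$ and $\Delta_1(A)\le K\sigma$. This has probability at least $5/6$. In a regular outcome the overflow from $P$ lies in $[3K\sigma,5K\sigma]$, and $A$ has no empty slot. Hence
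\[
q=q_0+wH\in[2K\sigma,6K\sigma],
\]
where $q_0$ is fixed by the conditioning.

Let $a_i=\E[\chi\psi(q-i)]$, which does not depend on the order of the segments. Fix an integer $0\le\rho\le w/4$. Put $i_j=q_0+wj-\rho$, for the integers $j$ with $q_0+wj\in[2K\sigma,6K\sigma]$. In the first case,
\[
\sum_j(-1)^j(a_{i_j-w}-2a_{i_j}+a_{i_j+w})=\E\Big[\chi\sum_j(-1)^j(w-|q-i_j|)^+\Big]\ge\frac w4,
\]
since the random variable is at least $w-2\rho\ge w/2$ in regular outcomes and at least $-w$ always. In the second case, similarly,
\[
\sum_j(-1)^j(a_{i_j}-a_{i_j+w})=\E\Big[\chi\sum_j(-1)^j\one[i_j\le q<i_j+w]\Big]\ge\frac23 .
\]
All indices lie in $[0,m)$, and different values of $\rho$ use different residues modulo $w$. The left-hand sides are unchanged if a constant is subtracted from all $a_i$. It follows that $\sum_{i<m}|a_i-z|\ge c\,\omega$ for every real $z$.

By (\ref{eq:segments}), $\beta$ equals $\sum_i\ell_ia_i$ plus a constant, and the segments are in uniformly random order. Fix a longest and a shortest segment. Their lengths differ by at least $L/4-L/m\ge L/8$. If they are at positions $i$ and $j$, exchanging them changes $\beta$ by at least $|a_i-a_j|L/8$. The exchange preserves the distribution, so
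\[
2\,\E|\beta|\ge\frac{L}{8m^2}\sum_{i,j<m}|a_i-a_j|\ge c\,\sigma\omega .
\]
Each treated block therefore increases $\E F$ by $\Omega(p_0\sigma\omega)$.

\paragraph{Conclusion.}
In the first case, (\ref{eq:total}) shows that $\E C^S$ increases by $\Omega(p_0\sigma w^2/L)=\Omega(p_0/(\eps k))$. In the second case, $\E F$ increases by $\Omega(p_0\sigma w)=\Omega(p_0/(\eps^2\sqrt k))$. We then hash the query key to the first slot of $M$ and add one uniformly random shift to all hash values. This makes the function $k$-wise independent on $S$ together with the query key. All other keys get independent uniform values. \qed
\end{proof}

\section{Linear probing with $k$-wise independence}

\begin{theorem}\label{thm:upper}
There are absolute constants $c,C>0$ such that for all $1\le n<r$ and every $k$-wise independent function,
\begin{align*}
|\E C^S-\mu^S|&\le Ck^{-1}e^{-c\gamma k}\,\mu^S&&\text{if }k\ge4,\\
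|\E C^U-\mu^U|&\le Ck^{-1/2}e^{-c\gamma k}\,\mu^U&&\text{if }k\ge5 .
\end{align*}
\end{theorem}

\begin{corollary}
As $\eta\to0$, the least $k$ that guarantees $\E C^S\le(1+\eta)\mu^S$ for all $n<r$ is $\Theta(1/\eta)$. The least $k$ that guarantees $\E C^U\le(1+\eta)\mu^U$ for all $n<r$ is $\Theta(1/\eta^2)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower} at a load for which $\gamma\le1/k$. \qed
\end{proof}

To prove Theorem~\ref{thm:upper} we show that, for $k\ge4$,
\begin{equation}\label{eq:goal}
|\E Q-\E_0Q|\lesssim\frac{\alpha\,e^{-c\gamma k}}{k\,\delta},\qquad
|\E V-\E_0V|\lesssim\frac{e^{-c\gamma k}}{\sqrt k\,\delta^2}.
\end{equation}
The first bound applies to every $Q_t$ by renumbering the slots, so (\ref{eq:total}) gives the claim on $C^S$. For $C^U$, condition on the hash value of the query key and use the second bound with $k-1$ in place of $k$. We may assume $k<n$, since otherwise $h$ is fully random on $S$.

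\subsection{Short runs}

Let $\mathcal A$ be the set of pairs $(x,h(x))$ with $x\in S$ and $h(x)\in(-W,W]$. Let $F$ be a function of $\mathcal A$ with values in $[0,W]$, and write $F(\mathcal A)=\sum_{\mathcal B\subseteq\mathcal A}\hat F(\mathcal B)$ by M\"obius inversion. The terms with $|\mathcal B|<k$ have the same total expectation as under full independence. Group the other terms by the first $k$ elements of $\mathcal B$. Each group sums to a $k$th order difference of $F$, of absolute value at most $2^kW$. The expected number of groups is at most $\binom nk(2W/r)^k\le(2e\alpha W/k)^k$.

Apply this to $\min\{Q^W,W\}$ and $V^W-1$. Both differences in (\ref{eq:goal}) are then at most
\begin{equation}\label{eq:local}
2W(4e\alpha W/k)^k+\E[R;R>W]+\E_0[R;R>W].
\end{equation}

Suppose $\alpha\le10^{-3}$, and take $W=k$. If $k\le L<R\le2L$, then at least $L$ keys hash to $(-2L,2L]$. This has probability at most $\binom nk(4L/r)^k/\binom Lk\le(4e\alpha)^k$. Lemma~\ref{lem:runs} also gives $\Pr\{R>L\}\lesssim L^{-2}$. Hence $\Pr\{L<R\le2L\}\lesssim L^{-4/3}(4e\alpha)^{k/3}$. Summing over $L=2^ik$, we bound (\ref{eq:local}) by
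\[
Ck(4e\alpha)^{k/3}\lesssim\alpha k(4e\alpha)^{k/12}\le\alpha k\,\alpha^{k/24}.
\]
As $\gamma\le\ln(1/\alpha)$, this proves (\ref{eq:goal}).

From now on $\alpha>10^{-3}$, so $\gamma=\Theta(\eps^2)$. Suppose $\eps^2k\ge C_1\ln k$, where $C_1$ is a large constant. Take $W=\lfloor k/30\rfloor$, and in Lemma~\ref{lem:runs} let $p$ be the largest even integer not exceeding $\eps^2W/(eC_0)$. Then (\ref{eq:local}) is $O(ke^{-c\eps^2k})$, with $c$ independent of $C_1$. If $C_1\ge4/c$, this is $O(k^{-1}e^{-c\eps^2k/2})$, which again proves (\ref{eq:goal}).

It remains to treat $\eps^2k<C_1\ln k$. For bounded $k$, (\ref{eq:goal}) follows from the last claim of Lemma~\ref{lem:runs}. So we assume that $k$ is large, and then $\alpha\ge1/2$. In this range we may ignore errors $O(k^{-2}/\delta)$ in $\E Q$ and $O(k^{-2}/\delta^2)$ in $\E V$, by making $c$ small in (\ref{eq:goal}). We call such errors \emph{negligible}. Fix
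\[
m=\lfloor k^{1/50}\rfloor,\qquad W=\min\{r-1,\lfloor m/\delta^2\rfloor\},\qquad u_0=\lfloor k^{-10}\sqrt W\rfloor .
\]
Note that $\eps\sqrt W\le\sqrt m$. Either $W=r-1$ or $\delta=\eps$. So by Lemma~\ref{lem:runs}, with $p$ a large constant, replacing $Q,V$ by $Q^W,V^W$ causes a negligible error.

\subsection{Noisy queries}

Let $\hat\varphi$ be the convolution with itself of a smooth, even, nonnegative function supported in $[-1/2,1/2]$, scaled so that $\hat\varphi(0)=1$. Put $\varphi(y)=\frac1{2\pi}\int\hat\varphi(\theta)e^{i\theta y}\,d\theta$. Then $\varphi$ is nonnegative, is positive on $[-1,1]$, and decays faster than any power. Poisson summation gives
\[
\sum_{j\in\mathbb Z}\varphi(j-y)=1,\qquad\sum_{j\in\mathbb Z}(j-y)\varphi(j-y)=0\qquad\text{for all real }y .
\]

A \emph{query} consists of an interval $J$ of at most $r$ slots and an \emph{effort} $f\ge1$. Its \emph{resolution} is $\sigma=\sqrt{|J|}/f$. If $\sigma\le1$, the answer is $N(J)$. Otherwise the answer is $\sigma j$ with probability $\varphi(j-N(J)/\sigma)$, using fresh randomness. Given $h$ and all earlier answers, the error of an answer has three properties:
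\begin{itemize}
\item[a)] its mean is zero;
\item[b)] its absolute value exceeds $x\sigma$ with probability $O(x^{-B})$, for every fixed $B$;
\item[c)] it is nonnegative with probability at least $c$, and nonpositive with probability at least $c$.
\end{itemize}
A \emph{strategy} chooses each query as a function of the earlier answers. Its \emph{transcript} is the sequence of answers.

\begin{lemma}\label{lem:transcript}
There is a constant $c_2>0$ with the following property. If the total effort of a strategy never exceeds $c_2\sqrt k$, then its transcripts under $k$-wise and full independence have total variation distance $O(k^{-50})$.
\end{lemma}
\begin{proof}
Given $h$, the probability of a particular answer is $\int e^{i\theta N(J)}\,d\nu(\theta)$, for a complex measure $\nu$ of total mass at most~1 supported in $|\theta|\le\pi/\sigma$. For $\sigma>1$ this follows from the definition of $\varphi$. For $\sigma\le1$ it is Fourier inversion on the integers.

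A transcript determines its queries $(J_j,f_j)$. Its probability given $h$ is therefore an integral, of total mass at most~1, of products $\prod_xe^{i\xi(h(x))}$ with $\xi=\sum_j\theta_j\one_{J_j}$. Here $\|\xi\|_2\le\pi\sum_jf_j\le\pi c_2\sqrt k$. By Lemma~\ref{lem:fourier}, the two probabilities of any one transcript differ by $O(4^{-k})$.

Call an answer typical if it is within $k\sqrt{|J|}$ of $\alpha|J|$. A query has at most $2kf+1\le k^2$ typical answers. So there are $O(k^{2\sqrt k})$ partial or complete transcripts with only typical answers. Under full independence, every interval queried after one of them satisfies $|N(J)-\alpha|J||\le k\sqrt{|J|}/2$, except with total probability $O(k^{2\sqrt k}e^{-ck})$. By (b), all answers are then typical except with probability $O(k^{-50})$. The distance is at most $O(k^{-50})+O(k^{2\sqrt k}4^{-k})$. \qed
\end{proof}

\subsection{Locating the minimum}

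\begin{lemma}\label{lem:locate}
Let $J$ be an interval of points of length at most $W$. There is a strategy of total effort $O(k^{0.42})$ that outputs a nonempty set $T\subseteq J$ of $O(1)$ points such that, for every $k$-wise independent function,
\[
\Pr\{\min_TX>\min_JX+u_0\}=O(k^{-50}).
\]
\end{lemma}
\begin{proof}
We define a fixed tree of intervals with root $J$. A node of length $L$ is a leaf if $L\le m^{10}$ or $L\le k^{-30}W$. Otherwise cut it into $m^{10}$ \emph{cells}, sharing endpoints, whose lengths differ by at most~1. Its $m$ children each consist of $m^9$ consecutive cells, and have lengths between $L/(2m)$ and $2L/m$. The tree has constant depth, and $O(k^{31})$ nodes and cells.

The strategy starts at the root. At an inner node of length $L$, put $u=\sqrt L/m^4$ and query each cell with effort $m^{11}$. The answers give estimates of $X$ at the endpoints of the cells, relative to the left end of the node. The \emph{score} of a child is the least estimate in it. Continue in all children whose score is within $2u$ of the least score. If there are more than $2q+2$ of them, abort and output any point of $J$. Here $q$ is a constant chosen below.

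At a leaf of length at most $m^{10}$, query every slot with effort~1 and output an exact minimizer. At any other leaf, output any of its points. The strategy visits $O(1)$ nodes and uses effort $O(m^{21})$.

By Lemma~\ref{lem:disc} with $p$ a large constant, and by (b), the following hold except with probability $O(k^{-50})$.
\begin{itemize}
\item Every cell has discrepancy at most $u/4$, for the value $u$ of its node.
\item Every leaf of length $L>m^{10}$ has discrepancy at most $k\sqrt L$.
\item Every error is at most $m$ times the resolution of its query.
\end{itemize}
Assume that they hold. The drift across a cell is at most $2\eps L/m^{10}\le u/4$. The errors at a node add up to at most $\sqrt{2L}/m^5\le u/2$. So each score is within $u$ of the corresponding true minimum, and a child containing the minimum of the node is always kept. On a leaf of length $L>m^{10}$, the walk varies by at most $2k\sqrt L\le k^{-10}\sqrt W$. Since $X$ is integer valued, the output is correct unless the strategy aborts.

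Aborting is determined by the transcript. By Lemma~\ref{lem:transcript} it suffices to bound its probability under full independence. If the scores are accurate and the strategy aborts, some node has children $J_1,\dots,J_{2q+2}$, listed from left to right, whose minima are within $4u$ of each other.

Fix such children, and condition on the counts of all slots outside $J_2,J_4,\dots,J_{2q+2}$. These $q+1$ intervals hold at least $L/(4m)$ keys, except with probability $e^{-\Omega(m^9)}$. Their counts are multinomial with probabilities $\Omega(1/q)$, so each vector of counts has probability $O_q((m/L)^{q/2})$. For $1\le i\le q$, the difference between the minima on $J_{2i+1}$ and $J_{2i-1}$ is $N(J_{2i})$ plus a fixed number. As $u\ge1$, all $q$ differences lie in $[-4u,4u]$ with probability $O_q((u\sqrt{m/L})^q)=O_q(m^{-3.5q})$. There are $O(k^{31}m^{2q+2})$ choices of the node and the children. For a large constant $q$, the union bound gives $O(k^{-50})$. \qed
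\end{proof}

\subsection{Analysis}

Let $T$ be a set of $O(1)$ points produced by one or two uses of Lemma~\ref{lem:locate}, together with the point~0. To \emph{measure} $T$, query each gap between consecutive points with effort $f=\lfloor c_3\sqrt k\rfloor$. The constant $c_3$ is small enough for Lemma~\ref{lem:transcript} to apply to both strategies below.

The answers give estimates $\hat X_t=X_t+Z_t$ for $t\in T$, where $Z_0=0$ and $\E[Z_t\mid h,T]=0$. Let $\Lambda$ be the sum, over the gaps, of the absolute error divided by the resolution. Let $x$ be the least power of two with $x\ge\Lambda+2$. For $s,t\in T$,
\begin{equation}\label{eq:noise}
|Z_s-Z_t|\le(x-2)\sqrt{|s-t|}/f,\qquad\text{and}\qquad Z_s=Z_t\ \text{ if }|s-t|\le f^2 .
\end{equation}
Given $h$ and $T$, each value $x$ has probability $O(x^{-50})$. Call an outcome \emph{normal} if Lemma~\ref{lem:locate} succeeded in each use and $x\le f/12$. An outcome is normal with probability $1-O(k^{-25})$. Sums over $x$ below run over the powers of two in $[2,f/12]$.

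\paragraph{The overflow.}
Apply Lemma~\ref{lem:locate} to $J=[-W,0]$ and measure $T$. Let $a$ and $b$ be the leftmost minimizers on $T$ of $X$ and $\hat X$. One more query, to $(b,0]$ with effort~1, gives an unbiased estimate $\tilde X$ of $X_b$. (If $b=0$, put $\tilde X=0$.) Under either distribution of $h$,
\begin{equation}\label{eq:sandwich}
\E\hat X_b\le\E\hat X_a=\E X_a\le\E X_b=\E\tilde X .
\end{equation}
By Lemma~\ref{lem:disc} and (b), all these variables and $Q^W$ have second moments $O(W+\eps^2W^2)=O(k/\delta^2)$. So by Lemma~\ref{lem:locate} and the Cauchy--Schwarz inequality, $\E X_a+\E Q^W$ is negligible. The variables $\hat X_b$ and $\tilde X$ are functions of the transcript. By Lemma~\ref{lem:transcript}, the two ends of (\ref{eq:sandwich}) change negligibly when we pass to full independence. Up to a negligible term, therefore,
\[
|\E Q^W-\E_0Q^W|\le\E_0[X_b-\hat X_b]=\E_0[Z_a-Z_b].
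\]

We have $0\le X_b-X_a\le Z_a-Z_b$. Consider a normal outcome with $Z_a\ne Z_b$, and let $d=|a-b|$. By (\ref{eq:noise}), $d>f^2$ and $Z_a-Z_b\le(x-2)\sqrt d/f$. If $\sqrt d/f>u_0$, then $a$ and $b$ form an $x$-tie. In all normal outcomes we thus have $Z_a-Z_b\le x(u_0+\sqrt{Y_x}/f)$. The other outcomes contribute negligibly, again by Cauchy--Schwarz, and so does $u_0$. By Lemma~\ref{lem:ties}, what remains is at most
\[
C\sum_xx^{-50}\,\frac xf\,\E_0\sqrt{Y_x}\lesssim\frac{e^{-c\eps^2f^2}}{f^2\delta}.
\]
This proves the first bound in (\ref{eq:goal}).

\paragraph{The search length.}
Fix $1\le\ell\le W$ and $\theta\in\{-u_0,u_0\}$. Let $\tau_\ell$ be the leftmost minimizer of $X$ on $J=[\ell-W,\ell]$. Apply Lemma~\ref{lem:locate} to each of the two \emph{sides} $[\ell-W,0]$ and $[1,\ell]$, and measure the resulting set $T$. Let $a$ and $b$ be the leftmost minimizers on $T$ of $X_t+\theta\one[t>0]$ and $\hat X_t+\theta\one[t>0]$. Put $A_\theta=\{a\le0\}$ and $B_\theta=\{b\le0\}$. When Lemma~\ref{lem:locate} succeeds on both sides,
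\begin{equation}\label{eq:shift}
A_{-u_0}\ \Longrightarrow\ E_\ell\ \Longrightarrow\ A_{u_0}.
\end{equation}

We claim that if a normal outcome lies in the symmetric difference $B_\theta\triangle E_\ell$, then
\begin{equation}\label{eq:near}
|\tau_\ell-\tfrac12|<\max\{Y_x,f^2u_0^2\}.
\end{equation}
In such an outcome $b$ and $\tau_\ell$ are on different sides. Choose $t\in T$ on the side of $\tau_\ell$ with $X_t\le X_{\tau_\ell}+u_0$. Let $D$ be the diameter of $\{\tau_\ell,t,b\}$, so that $D>|\tau_\ell-\frac12|$. We may assume $D>f^2u_0^2$.

Then $D>f^2$. This is clear if $u_0\ge1$. If $u_0=0$ and $D\le f^2$, then $Z_b=Z_t$, so both $b$ and $t$ minimize $X$ on $J$ and $\hat X$ on $T$. The leftmost rule gives $\tau_\ell\le b\le t$, which is impossible because $b$ is on the other side.

By the choice of $b$ and (\ref{eq:noise}),
\[
X_b\le X_{\tau_\ell}+2u_0+(x-2)\sqrt D/f\le X_{\tau_\ell}+x\sqrt D/f .
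\]
So the two extreme points of $\{\tau_\ell,t,b\}$ form an $x$-tie, and $D\le Y_x$. This proves (\ref{eq:near}).

It follows that $\Pr_0(B_\theta\triangle E_\ell)\lesssim\rho_\ell$, where
\[
\rho_\ell=k^{-25}+\sum_xx^{-50}\,\Pr\nolimits_0\big\{|\tau_\ell-\tfrac12|<\max\{Y_x,f^2u_0^2\}\big\}.
\]
Under full independence, the joint distribution of $\tau_\ell-\ell$ and $Y_x$ does not depend on $\ell$. Hence
\begin{equation}\label{eq:rho}
\sum_{\ell=1}^W\rho_\ell\lesssim k^{-25}W+f^2u_0^2+\sum_xx^{-50}\,\E_0Y_x .
\end{equation}
The first two terms are negligible. The last is $O(e^{-c\eps^2f^2}/(f\delta^2))$ by Lemma~\ref{lem:ties}.

We must still show that the measurement is reliable under $k$-wise independence. Measure $T$ a second time, which gives an event $B'_\theta$. Given $h$ and $T$, let $z$ be the probability of $A_\theta\triangle B_\theta$. By (c), with probability $\Omega(1)$ all errors on gaps to the left of $a$ are nonpositive and all errors on gaps to the right are nonnegative. In that case $b=a$, so $1-z=\Omega(1)$. The two measurements disagree with conditional probability $2z(1-z)$, and disagreement is visible in the transcript. Lemma~\ref{lem:transcript} gives
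\[
\Pr(A_\theta\triangle B_\theta)\lesssim\Pr(B_\theta\triangle B'_\theta)\le2\Pr\nolimits_0(B_\theta\triangle E_\ell)+O(k^{-50})\lesssim\rho_\ell .
\]
Using Lemma~\ref{lem:transcript} once more,
\[
\Pr(A_\theta)=\Pr(B_\theta)+O(\rho_\ell)=\Pr\nolimits_0(B_\theta)+O(\rho_\ell)=\Pr\nolimits_0(E_\ell)+O(\rho_\ell).
\]
This holds for both values of $\theta$, so (\ref{eq:shift}) yields $|\Pr(E_\ell)-\Pr_0(E_\ell)|\lesssim\rho_\ell$. Summing over $\ell$ with (\ref{eq:rho}) proves the second bound in (\ref{eq:goal}), and with it Theorem~\ref{thm:upper}. \qed

\section{The proofs of Lemmas \ref{lem:fourier} and \ref{lem:ties}}\label{sec:proofs}

\subsection{Products of small variance}

Let $p$ be the largest even integer not exceeding $k$. Write $e^{i\xi(h(x))}=\mu+Z_x$ with $\E Z_x=0$. Then $|\mu|\le1$, $|Z_x|\le2$, and
\[
v:=\sum_x\E|Z_x|^2\le\sum_x\E|e^{i\xi(h(x))}-1|^2\le\|\xi\|_2^2 .
\]
Define
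\[
g(z)=\prod_x(\mu+zZ_x)=\sum_jg_jz^j,\qquad M=\frac1p\Big|\sum_xZ_x\Big|+\Big(\frac1p\sum_x|Z_x|^2\Big)^{1/2}.
\]
We have $g_0=\E_0g(1)$, and $\E g_j=0$ for $1\le j<p$.

Since $|\mu+zZ|^2\le\exp(2\,\mathrm{Re}(\bar\mu zZ)+|zZ|^2)$, we have $|g(z)|\le e^p$ whenever $|z|M\le1$. Cauchy's estimate gives $|g_j|\le e^pM^j$. Consequently
\[
\Big|g(1)-\sum_{j<p}g_j\Big|\le3(2eM)^p .
\]
For $M\le1/2$ this follows by summing over $j\ge p$. For $M>1/2$ it follows by summing over $j<p$ and using $|g(1)|=1$. It therefore suffices to show that $\|M\|_p\le1/(8e)$.

The norms $\|\sum\mathrm{Re}\,Z_x\|_p$, $\|\sum\mathrm{Im}\,Z_x\|_p$ and $\|\sum|Z_x|^2\|_{p/2}$ are the same as under full independence. Let $\Sigma$ be any of $\pm\sum\mathrm{Re}\,Z_x$, $\pm\sum\mathrm{Im}\,Z_x$ and $\sum|Z_x|^2$. Expanding each factor gives $\E_0e^{\lambda\Sigma}\le\exp(ve^{4\lambda})$ for $\lambda\ge1$. If $ve^{4\lambda}\le p$, the inequality $y^j\le(j/\lambda)^je^{\lambda y}$ for $y\ge0$ shows that all three norms are $O(p/\lambda)$. Then $\|M\|_p\lesssim\lambda^{-1/2}$. Taking $\lambda$ to be a large constant and $c_1=e^{-4\lambda}/2$ proves Lemma~\ref{lem:fourier}. \qed

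\subsection{Near ties}

Here $h$ is fully random. By reversing and renumbering the slots, we may assume that $J=[0,W]$ for some $W<r$, and that ties are defined with respect to the \emph{maximum} of $X$. Write $\lambda=x/f\le1/12$ and $Y=Y_x$. Every tie has length greater than $f^2\ge\lambda^{-2}$. We may assume $r>f^2$, as otherwise $Y=0$. Fix a partition of $S$ into two halves whose sizes differ by at most one.

\paragraph{All ties together.}
We first show that
\begin{equation}\label{eq:all}
\E\sqrt Y\lesssim\lambda/\delta .
\end{equation}
Let $Z$ be an independent walk whose steps are $+1$ and $-1$ with probability $v/2$ each, and $0$ otherwise, where $v=128\lambda^2<1$. An increment of $Z$ with variance $\sigma^2\ge1$ has fourth moment at most $4\sigma^4$. By H\"older's inequality, its positive part has mean at least $\sigma/4$.

Fix $X$ with $Y>0$, and let $\tau$ be a maximizer. One point $t$ of a longest tie has $|t-\tau|\ge Y/2$. Comparing only $t$ and $\tau$ gives
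\[
\E_Z\max(X+Z)-\max X\ge\E_Z(Z_t-Z_\tau)^+-\lambda\sqrt Y\ge\lambda\sqrt Y .
\]
Kac's formula~\cite{Kac,Spitzer} states that a walk from~0 with exchangeable integrable increments satisfies $\E\max_{[0,W]}X=\sum_{t=1}^W\E[X_t^+]/t$. It applies to both $X$ and $X+Z$. As $Z_t$ is symmetric, we obtain
\begin{equation}\label{eq:kac}
\lambda\,\E\sqrt Y\le\sum_{t=1}^W\frac1t\sum_{y\in\mathbb Z}\Pr\{X_t=y\}\,\E(Z_t-|y|)^+ .
\end{equation}

Put $t'=\min\{t,r-t\}$. Since $X_t+t$ is binomial with variance $\Omega(t')$, we have $\Pr\{X_t=y\}\lesssim1/\sqrt{t'}$. For $|y|\le\eps t/2$ we can gain a factor $O(1/(\eps^2t))$. Indeed, the count of one half of $S$ in $(0,t]$ must then exceed its mean by $\eps t/4$. We apply Chebyshev's inequality to that half, and the bound on point probabilities to the other half.

The identity $\sum_y(z-|y|)^+=z^2$ for integers $z\ge0$ gives
\[
\sum_y\E(Z_t-|y|)^+\le vt,\qquad\sum_{|y|>\eps t/2}\E(Z_t-|y|)^+\le\frac{4\,\E Z_t^4}{\eps^2t^2}\le\frac{16\,vt}{\eps^2t}.
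\]
So the $t$th term of (\ref{eq:kac}) is $O(v\min\{1,1/(\eps^2t)\}/\sqrt{t'})$. The sum over $t\le r/2$ and the sum over $t>r/2$ are both $O(v/\delta)$. This proves (\ref{eq:all}).

\paragraph{Long ties.}
Let $\eps^{-2}\le L<r$ and $1\le u\le\eps L/2$. We show that
\begin{equation}\label{eq:long}
\Pr\{\exists\,s,t\in J:\ t-s\ge L,\ \ X_s,X_t\ge\max_JX-u\}\lesssim uL^{-1/2}e^{-c\eps^2L}.
\end{equation}

We use the following estimate. Let $B,B'$ be disjoint intervals of $b$ slots. Let $G$ be a random variable such that $G+N(B)$ is determined by the slot counts outside $B\cup B'$. Let $\Gamma$ be an interval of at most $\min\{g,r\}$ slots, and let $0\le y\le g$. Then
\begin{equation}\label{eq:iso}
\Pr\{|G|\le u,\ \Delta(\Gamma)\ge y\}\lesssim ub^{-1/2}e^{-cy^2/g}.
\end{equation}
To see this, note that one half of $S$ must have discrepancy at least $y/2$ in $\Gamma$, relative to its own load. This has probability $O(e^{-cy^2/g})$ by Lemma~\ref{lem:disc}. Condition on the hash values of that half, and on all hash values outside $B\cup B'$. Each of the $\nu$ remaining keys falls in $B$ with probability $1/2$. So $|G|\le u$ has probability $O(u/\sqrt{\nu+1})$, and $\E(\nu+1)^{-1/2}\lesssim b^{-1/2}$.

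Now take a pair $s,t$ as in (\ref{eq:long}), and a number $0<z\le\min\{L,\,r-(t-s)\}$. Put $b=\lceil z/2\rceil$. Since $s+(r-t)\ge z$, one of $(0,b]$ and $(r-b,r]$ is disjoint from $(s,t]$. Call it $B'$. Since $t-s\ge2b-1$, the interval $(s,t]$ contains an interval $(ib,(i+1)b]$. Let $B$ be the first one.

Put $J'=[b,W]$ if $B'=(0,b]$, and $J'=J\cap[0,r-b]$ otherwise. Let $G$ be the maximum of $X$ on the points of $J'$ up to $ib$, minus its maximum on the points of $J'$ from $(i+1)b$ on. Then $|G|\le u$, and $G$ is of the form required in (\ref{eq:iso}). There are two cases.

1. Suppose $r-(t-s)\ge L$. Take $z=L$, and let $2^jL\le t<2^{j+1}L$. For a given $j\ge0$ there are $O(2^j)$ choices of $B,B'$. As $X_t\ge-u$, the first $\min\{2^{j+1}L,r\}$ slots have discrepancy at least $\eps2^jL/2$. By (\ref{eq:iso}), this value of $j$ contributes $O(2^juL^{-1/2}e^{-c2^j\eps^2L})$.

2. Suppose $z\le r-(t-s)<2z$, where $z=2^{-j-1}L$ and $j\ge0$. As $s<2z$, there are $O(1)$ choices of $B,B'$. The count of $(s,t]$ exceeds its mean by at least $\eps L-u\ge\eps L/2$. So the count of $(0,s]$ or of $(t,r]$ falls short of its mean by at least $y=\eps L/4$. In particular $y\le2z$. Apply (\ref{eq:iso}) with $\Gamma$ the first or the last $\lfloor2z\rfloor$ slots. This value of $j$ contributes $O(2^{j/2}uL^{-1/2}e^{-c2^j\eps^2L})$.

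Since $\eps^2L\ge1$, summing over $j$ proves (\ref{eq:long}).

\paragraph{Combining the bounds.}
Let $L_0=\max\{\eps^{-2},f^2\}$. For $L=2^iL_0<r$, apply (\ref{eq:long}) with $u=\lambda\sqrt{2L}$ to get $\Pr\{L<Y\le2L\}\lesssim\lambda e^{-c\eps^2L}$. Such $L$ exist only if $\delta=\eps$. Summing over $i$ gives
\[
\E[\sqrt Y;Y>L_0]\lesssim\lambda\delta^{-1}e^{-c\eps^2L_0},\qquad\E[Y;Y>L_0]\lesssim\lambda\delta^{-2}e^{-c\eps^2L_0}.
\]
If $f^2\ge\eps^{-2}$, every nonzero value of $Y$ exceeds $L_0$, and we are done. Otherwise $e^{-c\eps^2f^2}=\Theta(1)$, and $Y\le L_0$ implies $Y\le\min\{\eps^{-2},r\}=\delta^{-2}$. Then $\E[Y;Y\le L_0]\le\delta^{-1}\E\sqrt Y$, and (\ref{eq:all}) completes the proof of Lemma~\ref{lem:ties}. \qed

\end{document}
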